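# Hook formulas for the structure constants of the Macdonald and Jack polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The integrality theorem for the Macdonald polynomials $J_\lambda$ is sharpened: every coefficient is an integral combination of products to which each square of $\lambda$ contributes one of its two hook factors. The same follows for all structure constants, whatever the Littlewood–Richardson multiplicity. For the Jack polynomials, the structure constants are identified with multidegrees of a Lagrangian variety. This gives hook expansions with prescribed signs, and a geometric condition that implies Stanley's positivity conjecture. The condition is shown to fail for some triples, and the conjecture itself is not proved.

## 1. Introduction

The Rodrigues formulas of Lapointe and Vinet [2] show that one hook factor for each square of $\lambda$ clears the denominators of the Macdonald polynomial $P_\lambda(x;q,t)$. The positivity question behind their work, that of the $(q,t)$-Kostka coefficients, was settled by Haiman [3]. The corresponding questions for products go back to Stanley [4]. He conjectured that the Jack structure constant
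$$g_{\lambda\mu}^{\nu}(\alpha)=\langle J^{(\alpha)}_\lambda J^{(\alpha)}_\mu,J^{(\alpha)}_\nu\rangle_\alpha$$
belongs to $\mathbb N[\alpha]$. He also conjectured that, when the Littlewood–Richardson coefficient $c^\nu_{\lambda\mu}$ equals 1, it is a product of hook lengths, one for each square of $\lambda$, $\mu$ and $\nu$.

A proof of the second conjecture and of its Macdonald analogue has been announced by Safonkin [5], who reports an independent formal proof by Mickler [6]. The title of [6] suggests that it bears on other conjectures of Stanley as well. We could not consult it, so an overlap cannot be excluded. For higher multiplicities, expansions as sums of hook products were proposed by Mickler [7,8].

We prove that such expansions exist for all triples, in both the Macdonald and the Jack case. The proofs use the Hilbert scheme of the plane, through the theorem of Haiman [3] and that of Nakajima and Li–Qin–Wang [11,12]. The degeneration of Lagrangian varieties used below is close to the Lagrangian residue of Maulik and Okounkov [16]. The method also describes the transition between the Jack parameters $\alpha$ and $k\alpha$. Its coefficients are conjectured to be nonnegative by Anshelevich and Huang [9], extending the limit $q\to1$ of a conjecture of Haglund.

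These results fall short of both positivity conjectures. We obtain only a sufficient condition for each, and we do not establish a new unconditional case of either.

Section 2 fixes the notation and Section 3 states the geometric facts that are used. Section 4 contains the hook formulas (Theorems 5 and 8), the positivity condition (Theorem 9) and a family in which it fails (Proposition 10).

## 2. The Macdonald and Jack polynomials [1,4]

For a square $s$ of a diagram, with arm length $a$ and leg length $l$, put
$$U(s)=1-q^{a+1}t^{l},\qquad L(s)=1-q^{a}t^{l+1},\tag{1}$$
$$h^*(s)=\alpha(a+1)+l,\qquad h_*(s)=\alpha a+l+1.\tag{2}$$
The integral form of the Macdonald polynomial is $J_\lambda=\prod_{s\in\lambda}L(s)\,P_\lambda$. In plethystic notation, the Macdonald scalar product is related to the one making the Schur functions orthonormal by
$$\langle F,G\rangle_{q,t}=\Big\langle F,\;G\Big[X\frac{1-q}{1-t}\Big]\Big\rangle .\tag{3}$$
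Let $R=\mathbb Z[q^{\pm1},t^{\pm1}]$. We call
$$\mathfrak h_\lambda=\prod_{s\in\lambda}\big(U(s),L(s)\big)\subseteq R\tag{4}$$
the hook ideal of $\lambda$.

The Jack scalar product is given by $\langle p_\rho,p_\sigma\rangle_\alpha=\delta_{\rho\sigma}z_\rho\alpha^{\ell(\rho)}$, where $z_\rho=\prod_i i^{m_i(\rho)}m_i(\rho)!$. The Jack polynomials
$$J^{(\alpha)}_\lambda=\sum_\rho\theta_\rho(\lambda)\,p_\rho$$
are orthogonal, with squared norms $j_\lambda=\prod_{s\in\lambda}h^*(s)h_*(s)$. At $\alpha=1$, $J^{(1)}_\lambda$ is the Schur function $s_\lambda$ multiplied by the product of the hook lengths.

## 3. The Hilbert scheme of the plane [3,10,11]

Let $H_n$ be the Hilbert scheme of $n$ points in $\mathbb C^2$. The torus $T=(\mathbb C^*)^2$ acts on it. We give the coordinate $x$ the character $q$ and the coordinate $y$ the character $t^{-1}$. A function of character $q^it^j$ is said to have *weight* $i\alpha+j$.

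Let $p$ be a fixed point of a smooth $T$-variety. For an equivariant coherent sheaf $M$, put
$$K_p(M)=\sum_i(-1)^i\operatorname{ch}\operatorname{Tor}_i(M,\mathbb C_p)\in R .$$
For a $T$-stable subvariety $X$, the multidegree $[X]_p\in\mathbb Z[\alpha]$ is the restriction to $p$ of its equivariant class. It is the term of degree $\operatorname{codim}X$ in $K_p(\mathcal O_X)$, normalized so that a hypersurface has the weight of its equation. For multidegrees and equivariant Chow groups we refer to [14,15].

The following facts are known.

**(A)** $H_n$ is smooth and irreducible of dimension $2n$. It carries a symplectic form extending $\sum dx_i\wedge dy_i$, and the map sending a subscheme to its cycle is projective. The subschemes supported on a coordinate axis form a Lagrangian subset [10].

**(B)** The fixed points are the subschemes $\xi_\lambda$ with basis $x^{j-1}y^{i-1}$, $(i,j)\in\lambda$. The cotangent space at $\xi_\lambda$ has a basis $z_s,w_s$, $s\in\lambda$, with characters $q^{a+1}t^l$ and $q^{-a}t^{-l-1}$ [10].

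The weights of $z_s$ and $w_s$ are thus $h^*(s)$ and $-h_*(s)$. The symplectic form has character $qt^{-1}$, so it pairs the span of the $z_s$ with that of the $w_s$. We may therefore assume that it equals $\sum dz_s\wedge dw_s$ at $\xi_\lambda$.

**(C)** There is an equivariant vector bundle $\mathcal P$ on $H_n$ with an action of $\mathbb C[x_1,y_1,\dots,x_n,y_n]\rtimes S_n$, in which the invariant polynomials act through the cycle map. Its fibre at $\xi_\lambda$ has Frobenius series $t^{-n(\lambda)}J_\lambda[X/(1-t)]$, where $n(\lambda)=\sum(i-1)\lambda_i$ [3].

**(D)** The subschemes whose cycle has multiplicities $\rho_1,\rho_2,\dots$ form an irreducible set of dimension $n+\ell(\rho)$ [13]. Its closure $\Lambda_\rho$ satisfies
$$[\Lambda_\rho]_{\xi_\lambda}=\Big(\prod_i\rho_i\Big)\theta_\rho(\lambda).$$
This is the identification of the fixed point classes with the Jack polynomials [11,12], written in our normalization. With $N_\rho=\prod_i m_i(\rho)!\,[\Lambda_\rho]$ it reads
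$$N_\rho|_{\xi_\lambda}=\alpha^{-\ell(\rho)}\langle p_\rho,J^{(\alpha)}_\lambda\rangle_\alpha .\tag{5}$$

## 4. Hook formulas

Let $|\lambda|=m$ and $|\lambda|+|\mu|=|\nu|=n$. Let $D$ be the disjoint union of the three diagrams, so that $|D|=2n$. Three expansions will be derived.

• Expansion 1
$$\langle J_\lambda J_\mu,J_\nu\rangle_{q,t}=\sum_{B\subseteq D}a_B\prod_{s\in B}U(s)\prod_{s\notin B}L(s),\qquad a_B\in R.\tag{6}$$

• Expansion 2
$$g^\nu_{\lambda\mu}=\sum_{B\subseteq D}(-1)^{n-|B|}\,m_B\prod_{s\in B}h^*(s)\prod_{s\notin B}h_*(s),\qquad m_B\in\mathbb N.\tag{7}$$

• Expansion 3
$$g^\nu_{\lambda\mu}=\sum_{\substack{B,B'\subseteq D,\ |B|+|B'|=2n\\ 2n-d_+\le|B|\le d_-}}(-1)^{n-|B|}\,m_{B,B'}\prod_{s\in B}h^*(s)\prod_{s\in B'}h_*(s),\qquad m_{B,B'}\in\mathbb N.\tag{8}$$

The integers $d_\pm$ are defined before Theorem 9.

We begin with some local results. Let $p$ be a fixed point of a smooth quasi-projective $T$-variety $Y$, and let $e_1,e_2,\dots$ be homogeneous local coordinates at $p$. After passing to a $T$-stable affine neighbourhood $\operatorname{Spec}O$, we may assume that the $e_i$ generate the ideal of $p$ and that the $de_i$ form a basis at every point.

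Assign a positive integer *order* $r_i$ to each $e_i$. Let $F^j$ be the ideal generated by the monomials of order at least $j$. Then $\operatorname{gr}O=\mathbb C[e_1,e_2,\dots]$. We write $\operatorname{in}I$ for the ideal of lowest-order forms of an ideal $I$, and $\operatorname{gr}M=\bigoplus F^jM/F^{j+1}M$.

**Lemma 1.** *For a finitely generated equivariant $O$-module $M$, one has $K_0(\operatorname{gr}M)=K_p(M)$. In particular, $I$ and $\operatorname{in}I$ define schemes with the same multidegree.*

*Proof.* Put $\tilde e_i=e_i\tau^{-r_i}$ and $\tilde O=O[\tau,\tilde e_1,\tilde e_2,\dots]$. The Rees module $\bigoplus_{j\in\mathbb Z}F^jM\,\tau^{-j}$ is finitely generated over $\tilde O$ and flat over $\mathbb C[\tau]$. Its fibres at $\tau=1$ and $\tau=0$ are $M$ and $\operatorname{gr}M$.

Its Koszul complex on the $\tilde e_i$ is a bounded complex of flat $\mathbb C[\tau]$-modules. The homology is finitely generated over $\tilde O/(\tilde e_i)=\mathbb C[\tau]$. Hence, for each character of $T$, the two fibres of this complex have the same Euler characteristic. ∎

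A closed set is called isotropic for a 2-form if the form vanishes on the smooth part of each of its components.

**Lemma 2.** *Let $\Omega$ be a 2-form and $\tau$ a function on a smooth variety. Let $\mathcal X$ be an irreducible subvariety on which $\tau$ is not constant. If the fibres of $\mathcal X$ with $\tau\ne0$ are isotropic, so is the fibre $\tau=0$.*

*Proof.* By hypothesis $\Omega\wedge d\tau=0$ on $\mathcal X$. Each component of the zero fibre is the image of a divisor $E$ in the normalization of $\mathcal X$. Near a general point of $E$ the normalization is smooth, and there is an analytic coordinate $\sigma$ with $E=\{\sigma=0\}$ and $\tau=\sigma^e$. Thus $\Omega\wedge d\sigma=0$, and $\Omega$ vanishes on $E$. The map from $E$ to its image is generically étale, so $\Omega$ vanishes on the image. ∎

**Proposition 3.** *Suppose that $Y$ carries a homogeneous symplectic form $\omega$. Let $z_1,w_1,\dots,z_d,w_d$ be homogeneous local coordinates in which $\omega=\sum dz_s\wedge dw_s$ at $p$, and let $\chi_s,\chi_s'$ be their characters. Let $Z$ be a $T$-stable Lagrangian subset.*

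*(i) If $M$ is supported on $Z$, then $K_p(M)$ lies in the ideal $\prod_s(1-\chi_s,\,1-\chi'_s)$.*

*(ii) There are $m_B\in\mathbb N$ such that*
$$[Z]_p=\sum_{B\subseteq\{1,\dots,d\}}m_B\prod_{s\in B}\operatorname{wt}z_s\prod_{s\notin B}\operatorname{wt}w_s .$$
*Their sum is the multiplicity of $Z$ at $p$.*

*Proof.* Let $I$ be a power of the ideal of $Z$ that annihilates $M$. We replace $(I,M)$ by $(\operatorname{in}I,\operatorname{gr}M)$ a total of $d+1$ times. The first time, all orders equal 1. Afterwards, for $s=1,\dots,d$, we give order 3 to $z_s$, order 1 to $w_s$ and order 2 to the other coordinates.

By Lemma 1 the class of $M$ does not change. The set $V(I)$ remains isotropic by Lemma 2, applied in $\operatorname{Spec}\tilde O$. Indeed, the form obtained from $\omega$ by replacing each $de_i$ with $d\tilde e_i$ restricts to a multiple of $\omega$ on every fibre with $\tau\neq0$, and to $\sum dz_s\wedge dw_s$ on the zero fibre.

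Each step preserves the gradings for which $I$ is already homogeneous. At the end, $V(I)$ is therefore tangent to the Euler field and to each of the fields $z_s\partial_{z_s}-w_s\partial_{w_s}$. The symplectic form takes the value $\pm2z_sw_s$ on this pair of fields. It follows that $z_sw_s=0$ on $V(I)$ for all $s$. Hence $V(I)$ lies in the union of the subspaces
$$V_B=\{z_s=0\ \text{for}\ s\in B,\quad w_s=0\ \text{for}\ s\notin B\}.$$

The final module thus has a finite equivariant filtration whose quotients are sheaves on the $V_B$. The class of such a quotient is divisible by $\prod_{s\in B}(1-\chi_s)\prod_{s\notin B}(1-\chi'_s)$, which proves (i).

For (ii), take $M=\mathcal O_Z$. The final scheme has dimension $d$, so its cycle is $\sum m_B[V_B]$ with $m_B\in\mathbb N$. The first step produces the tangent cone, and the later steps preserve its degree. ∎

**Proposition 4.** *Let $z_1,\dots,z_d,w_1,\dots,w_d$ be homogeneous local coordinates on $Y$. Suppose that at $\alpha=1$ the $z_s$ have positive weight and the $w_s$ have negative weight. Let $X$ be a $T$-stable subvariety of dimension $d$ through $p$. Let $d_+$ and $d_-$ be the dimensions at $p$ of $X\cap\{w=0\}$ and $X\cap\{z=0\}$. Then*
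$$[X]_p=\sum_{\substack{|B|+|B'|=d\\ d-d_+\le|B|\le d_-}}m_{B,B'}\prod_{s\in B}\operatorname{wt}z_s\prod_{s\in B'}\operatorname{wt}w_s,\qquad m_{B,B'}\in\mathbb N .$$

*Proof.* Take as the order of each coordinate the absolute value of its weight at $\alpha=1$. Let $G$ be a homogeneous element of the ideal $I$ of $X$, of weight $e$ at $\alpha=1$, and expand it as a power series. Its monomials in the $z_s$ alone have order $e$. Every monomial involving some $w_s$ has order greater than $e$. So $G(z,0)$ is a polynomial, and it belongs to $\operatorname{in}I$.

These polynomials generate an ideal $I_+\subset\mathbb C[z]$ whose zero set has dimension $d_+$. In the same way, $\operatorname{in}I$ contains an ideal $I_-\subset\mathbb C[w]$ whose zero set has dimension $d_-$.

Now pass from $\operatorname{in}I$ to a monomial initial ideal. This preserves the multidegree, and the new ideal contains the monomial initial ideals of $I_+$ and $I_-$. Its components of dimension $d$ are coordinate subspaces
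$$\{z_s=0\ \text{for}\ s\in B,\quad w_s=0\ \text{for}\ s\in B'\}.$$
Such a subspace has $d-|B|$ free coordinates $z_s$ and $|B|$ free coordinates $w_s$. These numbers are at most $d_+$ and $d_-$ respectively. ∎

We can now derive the first expansion.

**Theorem 5.** *The Schur coefficients of $J_\lambda$, and those of $J_\lambda[X(1-q)/(1-t)]$, belong to the hook ideal $\mathfrak h_\lambda$. Consequently (6) holds for all $\lambda,\mu,\nu$.*

*Proof.* Consider the Koszul complex of $\mathcal P$ on the $y_i$. Its homology sheaves are annihilated by the power sums of the $y_i$. They are therefore supported on the set of subschemes with support in the axis $y=0$, which is Lagrangian by (A).

Tensoring with the alternating sum of the exterior powers of the span of the $y_i$ acts on Frobenius series as $X\mapsto X(1-t^{-1})$. By (C), the class of the complex at $\xi_\lambda$ is
$$t^{-n(\lambda)}J_\lambda\Big[X\frac{1-t^{-1}}{1-t}\Big]=t^{-n(\lambda)-|\lambda|}J_\lambda[-X].$$
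Apply Proposition 3(i) to the multiplicity sheaf of each irreducible representation of the symmetric group in each homology sheaf. By (B), the ideal in that proposition is $\mathfrak h_\lambda$. Since $X\mapsto-X$ permutes the Schur functions up to sign, the first assertion follows.

The Koszul complex on the $x_i$ has class $t^{-n(\lambda)}J_\lambda[X(1-q)/(1-t)]$, which gives the second assertion. By (3) and the integrality of the Littlewood–Richardson coefficients, $\langle J_\lambda J_\mu,J_\nu\rangle_{q,t}$ lies in $\mathfrak h_\lambda\mathfrak h_\mu\mathfrak h_\nu$. This is (6). ∎

Thus $P_\lambda$ is a polynomial of degree at most one in each of the ratios $U(s)/L(s)$, with coefficients that are symmetric functions over $R$.

The other two expansions require an actual variety. Let
$$\mathcal L\subset H_m\times H_{n-m}\times H_n$$
be the closure of the set of triples $(\xi,\eta,\xi\sqcup\eta)$, where $\xi$ and $\eta$ have disjoint supports. It is irreducible of dimension $2n$. It is Lagrangian for $\omega\oplus\omega\oplus(-\omega)$, as one sees on reduced subschemes.

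Similarly, let $k$ be a positive integer and $f(x,y)=(x^k,y)$. Let $\Gamma_k\subset H_n\times H_n$ be the closure of the set of pairs $(\xi,f(\xi))$, where $\xi$ is reduced and $f$ is injective on it. On the second factor, $x$ is given the character $q^k$.

**Theorem 6.** *At the point $p=(\xi_\lambda,\xi_\mu,\xi_\nu)$,*
$$[\mathcal L]_p=(-1)^n g^\nu_{\lambda\mu}(\alpha).\tag{9}$$

*Proof.* The projection $\mathcal L\to H_n$ is proper by (A). So $\mathcal L$ defines a map $\Phi$ of equivariant Chow groups: pull back from the smooth variety $H_m\times H_{n-m}$ and push forward to $H_n$. We claim that
$$\Phi(N_\rho\times N_\sigma)=N_{\rho\cup\sigma}.\tag{10}$$

Put $\ell=\ell(\rho)+\ell(\sigma)$. The left side has dimension $n+\ell$. It is supported on the subschemes whose cycle has type $\rho\cup\sigma$, or a type obtained from it by merging parts. By (D) this set has dimension $n+\ell$, and $\Lambda_{\rho\cup\sigma}$ is its only component of that dimension. The left side is therefore an integer multiple of $[\Lambda_{\rho\cup\sigma}]$.

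The multiple can be computed over the open set of subschemes $\zeta$ with at least $\ell$ points in their support. If $(\xi,\eta,\zeta)\in\mathcal L$ lies over this set, with $\xi\in\Lambda_\rho$ and $\eta\in\Lambda_\sigma$, then $\xi$ and $\eta$ have disjoint supports. Near such a triple, $\mathcal L$ is the graph of the étale map $(\xi,\eta)\mapsto\xi\sqcup\eta$. A general $\zeta\in\Lambda_{\rho\cup\sigma}$ has
$$\prod_i\binom{m_i(\rho)+m_i(\sigma)}{m_i(\rho)}$$
preimages in $\Lambda_\rho\times\Lambda_\sigma$. This proves (10).

By (B), the product of the weights at $\xi_\lambda$ is $(-1)^{|\lambda|}j_\lambda$. Restrict (10) to $\xi_\nu$, and apply the localization formula and (5). This gives
$$\langle p_\rho p_\sigma,J^{(\alpha)}_\nu\rangle_\alpha=\sum_{\lambda,\mu}(-1)^n[\mathcal L]_{(\xi_\lambda,\xi_\mu,\xi_\nu)}\,\frac{\langle p_\rho,J^{(\alpha)}_\lambda\rangle_\alpha\,\langle p_\sigma,J^{(\alpha)}_\mu\rangle_\alpha}{j_\lambda j_\mu}.$$
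By bilinearity, $p_\rho$ and $p_\sigma$ may be replaced by Jack polynomials, and (9) follows. ∎

**Theorem 7.** *For partitions $\kappa$ and $\pi$ of $n$,*
$$[\Gamma_k]_{(\xi_\kappa,\xi_\pi)}=(-1)^n\langle J^{(\alpha)}_\kappa,J^{(k\alpha)}_\pi\rangle_{k\alpha}.\tag{11}$$

*Proof.* Since $f$ is finite, $\Gamma_k$ is proper over the second factor, and it defines a map $\Phi$ as above. The same dimension argument shows that $\Phi(N_\rho)$ is a multiple of $N_\rho$.

We compute the multiple over the subschemes that have at least $\ell(\rho)$ points in their support, none of them on $x=0$. Near any pair over this set whose first member lies in $\Lambda_\rho$, the variety $\Gamma_k$ is the graph of an étale map. Each point of the support has $k$ lifts, so $\Phi(N_\rho)=k^{\ell(\rho)}N_\rho$.

On the second factor, (5) holds with $k\alpha$ in place of $\alpha$. Localization then gives
$$\langle p_\rho,J^{(k\alpha)}_\pi\rangle_{k\alpha}=\sum_\kappa(-1)^n[\Gamma_k]_{(\xi_\kappa,\xi_\pi)}\frac{\langle p_\rho,J^{(\alpha)}_\kappa\rangle_\alpha}{j_\kappa},$$
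and (11) follows by linearity. ∎

**Theorem 8.** *Expansion (7) holds for all $\lambda,\mu,\nu$, with*
$$\sum_B m_B=\operatorname{mult}_p\mathcal L,\qquad \sum_B(-1)^{n-|B|}m_B=c^\nu_{\lambda\mu}.\tag{12}$$

*Proof.* Apply Proposition 3(ii) to $\mathcal L$, and use (B) and (9). The term indexed by $B$ has sign $(-1)^n(-1)^{2n-|B|}$. This gives (7) and the first identity in (12). The second is the value of (7) at $\alpha=1$, divided by the product of all the hook lengths. ∎

In particular $c^\nu_{\lambda\mu}\le\operatorname{mult}_p\mathcal L$. At a smooth point of $\mathcal L$, one has $c^\nu_{\lambda\mu}=1$ and $g^\nu_{\lambda\mu}$ is a single hook product.

Negative terms cannot be avoided in (7). For the triple studied in [8],
$$g^{321}_{21,21}=6\alpha^4(2+\alpha)(1+2\alpha)(2+11\alpha+2\alpha^2).$$
The highest and lowest powers of $\alpha$ in this polynomial differ by 4. In every hook product for this triple they differ by 5.

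Let $\epsilon\in\mathbb C^*$ act on the plane by $(x,y)\mapsto(\epsilon x,\epsilon^{-1}y)$. Let $d_+$ and $d_-$ be the dimensions of the sets of points of $\mathcal L$ that tend to $p$ as $\epsilon\to0$ and as $\epsilon\to\infty$. If $p\notin\mathcal L$, then $g^\nu_{\lambda\mu}=0$, so we may assume that $p\in\mathcal L$.

**Theorem 9.** *Expansion (8) holds. In particular, if*
$$d_+\le n\quad\text{and}\quad d_-\le n,\tag{13}$$
*then $g^\nu_{\lambda\mu}$ is a sum of products of $n$ upper and $n$ lower hook lengths, and so belongs to $\mathbb N[\alpha]$. Likewise, if (13) holds for $\Gamma_k$ at $(\xi_\kappa,\xi_\pi)$, then $\langle J^{(\alpha)}_\kappa,J^{(k\alpha)}_\pi\rangle_{k\alpha}\in\mathbb N[\alpha]$.*

*Proof.* By the Białynicki-Birula theorem, the two attracting sets in the ambient product of Hilbert schemes are smooth of dimension $2n$. They are contained in $\{w=0\}$ and $\{z=0\}$ respectively, so they coincide with these sets near $p$. It remains to apply Proposition 4 with $d=2n$, together with (9) or (11). Under (13), only terms with $|B|=n$ occur. ∎

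If (13) held at every fixed point, Stanley's positivity conjecture would follow. It does not always hold.

**Proposition 10.** *For every $N\ge3$ there are partitions with $|\lambda|=|\mu|=N(N-1)$ and $\ell(\nu)\le N$ for which*
$$d_-\ge n+\binom{N-1}{2}.$$

*Proof.* Put $n=2N(N-1)$ and $\mathfrak m=(x,y)$. Among the polynomials of degree at most $n$, take general $C\in\mathfrak m^N$ and $Q_1,Q_2\in\mathfrak m^{N-1}$. Let $\xi,\eta,\zeta$ be the parts at the origin of the complete intersections
$$(C,Q_1),\qquad (C,Q_2),\qquad (C,Q_1Q_2).$$
Their lengths are $n/2$, $n/2$ and $n$. Adding small general constants to $C,Q_1,Q_2$ deforms all three flatly and makes the first two disjoint. Hence $(\xi,\eta,\zeta)\in\mathcal L$.

In the space of all triples of polynomials, the admissible $(C,Q_1,Q_2)$ have codimension $\binom{N+1}2+2\binom N2$. Those giving a fixed $(\xi,\eta,\zeta)$ lie in $I_\zeta\times I_\xi\times I_\eta$, which has codimension $2n$. Allowing translation along the axis $x=0$, we obtain a subset of $\mathcal L$ of dimension at least
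$$2n-\binom{N+1}2-2\binom N2+1=n+\binom{N-1}2 .$$

These triples are supported on $x=0$, so by (A) they have limits as $\epsilon\to\infty$. The limits are monomial triples, because no weight in (B) vanishes at $\alpha=1$. Since there are finitely many of these, one of them attracts a set of at least the above dimension. Finally, by Weierstrass preparation, $I_\zeta$ contains a polynomial that is monic of degree $N$ in $y$. The limit of $I_\zeta$ therefore contains $y^N$, and $\ell(\nu)\le N$. ∎

## 5. Conclusion

The integrality obtained from the Rodrigues formulas has a refinement in which the upper and lower hook factors play symmetric roles, and this refinement passes to all structure constants. For the Jack polynomials, multiplication and the change of parameter $\alpha\mapsto k\alpha$ arise from the same construction. It is applied to the finite map $\mathbb C^2\sqcup\mathbb C^2\to\mathbb C^2$ in the first case, and to $(x,y)\mapsto(x^k,y)$ in the second.

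The coefficients in (6)–(8) come from degenerations and are not unique, and no combinatorial rule for them has been given. Proposition 10 does not contradict Stanley's conjecture. It shows that the dimension condition (13) cannot establish it, already for $|\nu|=12$. A proof along these lines would have to control the terms of (8) with $|B|\ne n$.

## References

1. I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.
2. L. Lapointe and L. Vinet, Rodrigues formulas for the Macdonald polynomials, *Adv. Math.* 130 (1997).
3. M. Haiman, Hilbert schemes, polygraphs and the Macdonald positivity conjecture, *J. Amer. Math. Soc.* 14 (2001).
4. R. P. Stanley, Some combinatorial properties of Jack symmetric functions, *Adv. Math.* 77 (1989).
5. N. Safonkin, Remarks on Stanley's conjecture for Macdonald polynomials, arXiv:2612.37640.
6. R. Mickler, *StanleyConjecture: Lean 4 formalization of Stanley's conjectures on Jack Littlewood–Richardson coefficients and of the Macdonald generalization of Ben Dali and D'Adderio*, GitHub repository, 2026 (as cited in [5]).
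7. R. Mickler, The Stanley conjecture revisited, preprint, 2024.
8. R. Mickler, Hidden structure of Jack Littlewood–Richardson coefficients, arXiv:2605.10608.
9. M. Anshelevich and Y.-C. Huang, Gaussian ensembles, Jack extreme characters, and Jack positivity, arXiv:2612.40890.
10. H. Nakajima, *Lectures on Hilbert Schemes of Points on Surfaces*, American Mathematical Society, 1999.
11. H. Nakajima, More lectures on Hilbert schemes of points on surfaces, *Adv. Stud. Pure Math.* 69 (2016).
12. W.-P. Li, Z. Qin and W. Wang, The cohomology rings of Hilbert schemes via Jack polynomials, *CRM Proc. Lecture Notes* 38 (2004).
13. J. Briançon, Description de $\mathrm{Hilb}^n\,\mathbb C\{x,y\}$, *Invent. Math.* 41 (1977).
14. M. Brion, Equivariant Chow groups for torus actions, *Transform. Groups* 2 (1997).
15. E. Miller and B. Sturmfels, *Combinatorial Commutative Algebra*, Springer, 2005.
16. D. Maulik and A. Okounkov, Quantum groups and quantum cohomology, *Astérisque* 408 (2019).
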